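\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\vD}{{\mathcal D}}
\newcommand{\vS}{{\mathcal S}}
\newcommand{\na}{\nabla}

\begin{document}

\title[Subellipticity of the deformed KFP operator]{An elementary proof of subellipticity for the deformed Kramers-Fokker-Planck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~P.~Wang's definition of resonances for the Kramers-Fokker-Planck operator rests on a global subelliptic estimate for the complex dilations of the free operator, which he derived from a semigroup kernel at complex times. We prove this estimate by three integrations by parts, for every dilation angle smaller than $\frac\pi2$ and with an explicit constant independent of the dimension. The same method gives his estimate for the distorted operator in dimension one, without pseudodifferential calculus and without a large spectral parameter.
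\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aguilar and Combes \cite{ac}, resonances have commonly been defined as eigenvalues of a complex deformation of the operator under study. The method requires a domain which does not change with the deformation. For Schr\"odinger operators with decaying potentials this comes from ellipticity. The Kramers-Fokker-Planck (KFP) operator, which governs Brownian particles in a force field, is not elliptic, and its resonances were defined only recently, by Wang \cite{w}. The main theorem of that work is a subelliptic estimate which takes the place of ellipticity. The purpose of this note is to give a short proof of it.

The KFP operator acts in $L^2(\bR^{2n}_{x,v})$ and is given by $P=P_0+W$, where
\[
P_0=H_0+v\cdot\na_x,\qquad H_0=-\Delta_v+\frac14|v|^2-\frac n2,\qquad W=-\na V(x)\cdot\na_v,
\]
and $V$ is a real $C^1$ potential. The dilation $x\mapsto e^\theta x$ turns it into $P(\theta)=P_0(\theta)+W_\theta$, with
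\[
P_0(\theta)=H_0+e^{-\theta}v\cdot\na_x,\qquad W_\theta=-(\na V)(e^\theta x)\cdot\na_v .
\]
Whenever $W_\theta$ is involved we suppose, as in \cite{w}, that $V(e^\theta x)$ extends holomorphically to a disc $|\theta|<a$ with $0<a\le\frac\pi4$, and that for some $C,\rho>0$
\begin{equation}\label{ass}
|(\na V)(e^\theta x)|\le C\w x^{-\rho},\qquad x\in\bR^n,\ |\theta|<a .
\end{equation}
Conjugation by real dilations then defines $P(\theta)$ in the strip $|\Im\theta|<a$.

Wang's estimate \cite[Theorem 2.1]{w}, written in the $x$-variables, says that for each $\phi_0\in\,]0,\frac\pi2[$ there is $C>0$ with
\begin{equation}\label{sub}
\|(H_0+s)f\|+\|\w{D_x}^{\frac23}f\|+\|v\cdot\na_xf\|\le C\|(P_0(\theta)+s)f\|
\end{equation}
whenever $|\theta|\le\phi_0$, $s\ge\frac n2$ and $f\in\vS(\bR^{2n})$. It also underlies his study of the large-friction limit \cite{w2}. The proof in \cite{w}, the only earlier one we know for this range of $\theta$, begins with the gain of $\frac23$ derivative. Mehler's kernel is continued to complex times and complex arguments, and is identified with the kernel of a semigroup by a contour shift and a density argument. The semigroup is then bounded by Schur's test and a short-time expansion, and integrated in time. A separate commutator argument gives the other two terms of \eqref{sub}.

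We estimate the transport term first. After a Fourier transform in $x$, we test the equation against $f$ and against $(v\cdot\xi)f$, with two different phases. A single error term appears. By Heisenberg's inequality it contains the factor $\|(v\cdot\xi)f\|$, which can be divided out. The other two terms of \eqref{sub} then take one line each. Apart from $H_0\ge0$, no property of the harmonic oscillator is needed.

The ingredients have a long history. For the real Kolmogorov operator, Bouchut \cite[Theorem 1.5]{bo} obtained the maximal $L^2$ estimate by combining energy and commutator identities with a transfer of regularity from $v$ to $x$; see also \cite{al}. Our argument follows this pattern, most visibly in Section 4. The link between transfer of regularity and the uncertainty principle appears in \cite{amuxy} and is developed in \cite{au,ny}. In those transfer inequalities a norm of the transport term is part of the data, while here it is the quantity to be bounded. Other treatments of the real case use the complex Airy operator or nilpotent Lie algebras; see \cite{hn} and \cite[Appendix B]{nsw}. For complex coefficients, the closest precedent is Herbst's quadratic estimate for the Stark operator $-\Delta+\alpha x_1$ with $\alpha$ non-real \cite{he}, and \cite{krrs} has graph-norm estimates for more general complex potentials. Finally, the accretivity of $e^{i\Im\theta}P_0(\theta)$ and the commutator $[H_0,v\cdot\xi]$, which lie behind \eqref{i1} and \eqref{i2} below, are both used in \cite{w}. What we add is the observation that these two facts and Heisenberg's inequality suffice, at every angle smaller than $\frac\pi2$.

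Section 2 contains the whole proof of \eqref{sub}, and the other two sections are applications. In Section 3 we recall, with proofs, how \eqref{sub} yields the meromorphic continuation of the resolvent. In Section 4 we apply the method to the distorted operator in dimension one. We do not revisit the remaining results of \cite{w}, such as the $L^p$ estimates and the description of positive resonances.

\medskip
Notation. Norms and scalar products are those of $L^2$, and $\w{\cdot,\cdot}$ is antilinear in its first entry. We write $\w\xi=(1+|\xi|^2)^{1/2}$, $D_x=-i\na_x$ and $\bN=\{0,1,2,\dots\}$. The Hermite functions are denoted by $\psi_\alpha$, so that $H_0\psi_\alpha=|\alpha|\psi_\alpha$.

\section{Global subelliptic estimates by integration by parts}

The Fourier transform in $x$ reduces $P_0(\theta)$ to the operators
\[
\widehat P_0(\xi,\theta)=H_0+ie^{-\theta}v\cdot\xi,\qquad \xi\in\bR^n,
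\]
acting in $L^2(\bR^n_v)$.

\begin{theorem}\label{main}
Let $\theta=\mu+i\phi$ with $\mu\in\bR$ and $|\phi|<\frac\pi2$. For all $s\ge\frac n2$, $\xi\in\bR^n$ and $f\in\vS(\bR^n_v)$,
\begin{equation}\label{fib}
\|(H_0+s)f\|+\w\xi^{\frac23}\|f\|+\|(v\cdot\xi)f\|\le\frac{19\,e^{|\mu|}}{\cos^2\phi}\,\|(\widehat P_0(\xi,\theta)+s)f\| .
\end{equation}
In particular, the constant $19\,e^{\phi_0}/\cos^2\phi_0$ serves for all $|\theta|\le\phi_0<\frac\pi2$.
\end{theorem}

\begin{proof}
We may suppose that $\|f\|=1$. Put $c=\cos\phi\in\,]0,1]$, $\eta=e^{-\mu}\xi$ and
\[
A=H_0+s=-\Delta_v+q,\qquad B=v\cdot\eta,
\]
where $q=\frac14|v|^2+s-\frac n2\ge0$. Then
\[
u:=(\widehat P_0(\xi,\theta)+s)f=Af+ie^{-i\phi}Bf .
\]
The functions $q$ and $B$ are real and $\na B=\eta$. Integrating by parts, we find
\begin{align*}
\Re\w{f,e^{i\phi}u}&=c\,\w{f,Af}=c\,\|\na f\|^2+c\,\w{f,qf},\\
\Im\w{Bf,u}&=c\,\|Bf\|^2+\Im\w{Bf,-\Delta f}=c\,\|Bf\|^2+\Im\w{f,\eta\cdot\na f},\\
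2\Re\w{Bf,\eta\cdot\na f}&=\int B\,\eta\cdot\na|f|^2\,dv=-|\eta|^2 .
\end{align*}
By the Cauchy-Schwarz inequality, these identities give respectively
\begin{align}
c\,\|\na f\|^2&\le\|u\|,\label{i1}\\
c\,\|Bf\|^2&\le\|Bf\|\,\|u\|+|\eta|\,\|\na f\|,\label{i2}\\
|\eta|&\le2\,\|Bf\|\,\|\na f\| .\label{i3}
\end{align}
The last of these is Heisenberg's inequality. By \eqref{i3} and \eqref{i1},
\[
|\eta|\,\|\na f\|\le2\,\|Bf\|\,\|\na f\|^2\le2c^{-1}\|Bf\|\,\|u\| .
\]
We insert this in \eqref{i2} and cancel a factor $\|Bf\|$ to get
\begin{equation}\label{B}
\|Bf\|\le3c^{-2}\|u\| .
\end{equation}
Using the equation for the first bound below, and \eqref{i3} and \eqref{i1} for the second, we deduce
\begin{equation}\label{A}
\begin{aligned}
\|Af\|&\le\|u\|+\|Bf\|\le4c^{-2}\|u\|,\\
|\eta|^2&\le4\,\|Bf\|^2\|\na f\|^2\le36c^{-5}\|u\|^3\le\big(4c^{-2}\|u\|\big)^3 .
\end{aligned}
\end{equation}
Finally $H_0\ge0$ gives $\|Af\|\ge s\ge\frac12$, so that $\w\xi^{2/3}\le1+|\xi|^{2/3}\le2\|Af\|+|\xi|^{2/3}$. The left-hand side of \eqref{fib} is therefore at most
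\[
e^{|\mu|}\big(3\|Af\|+|\eta|^{\frac23}+\|Bf\|\big)\le19\,e^{|\mu|}c^{-2}\|u\| .\qedhere
\]
\end{proof}

Theorem \ref{main} contains \cite[Theorem 2.1]{w}. Estimate \eqref{sub} follows by applying Plancherel's theorem to each of the three terms.

\begin{rmk}
The bounds \eqref{B} and \eqref{A} use only the sign of $q$. They hold, with the same constants, for any measurable $q\ge0$ such that $qf\in L^2$. The restriction $|\phi|<\frac\pi2$ is needed: for $\theta=\frac{i\pi}2$ and $s=|\xi|^2$, the operator $\widehat P_0(\xi,\theta)+s$ annihilates $e^{-|v+2\xi|^2/4}$.
\end{rmk}

For use in the next section we record the usual consequence for domains (compare \cite[Corollary 2.4]{w}).

\begin{cor}\label{dom}
Let $|\Im\theta|<\frac\pi2$ and $\vD=D(H_0)\cap D(v\cdot\na_x)\subset L^2(\bR^{2n})$. For $s\ge\frac n2$, the map $P_0(\theta)+s:\vD\to L^2$ is bijective, and \eqref{sub} holds on $\vD$ with $C$ independent of $s$. Moreover $\vD$ is the maximal domain of $P_0(\theta)$, and $\vS(\bR^{2n})$ is a core.
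\end{cor}

\begin{proof}
In $L^2(\bR^n_v)$, multiplication by $v_j$ is $H_0$-compact. Hence \eqref{fib} extends to $D(H_0)$, and $\widehat P_0(\xi,\theta)+s:D(H_0)\to L^2$ is injective and Fredholm of index zero. It is thus invertible, with an inverse which is norm-continuous in $\xi$. Integrating the square of \eqref{fib} in $\xi$ gives the first assertion.

By dominated convergence, functions with bounded support in $\xi$ are dense in $\vD$. On $|\xi|<R$ the operator $v\cdot\xi$ is $H_0$-bounded, so functions supported there are limits in $\vD$ of finite sums $\sum g_\alpha(\xi)\psi_\alpha(v)$ with $g_\alpha\in C_0^\infty(\{|\xi|<R\})$. Thus $\vS$ is a core, and $(P_0(\theta)+s)\vS$ is dense in $L^2$. The same is true of the formal adjoint, which is $P_0(\bar\theta)$ conjugated by $x\mapsto-x$. Consequently $P_0(\theta)+s$ is injective on its maximal domain. Since it already maps $\vD$ onto $L^2$, the two domains agree.
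\end{proof}

\section{Continuation of the resolvent by analytic dilation}

This section follows the reasoning of \cite[Section 3]{w}. We include it to show that the definition of resonances needs no further input from the semigroup. Set
\[
\Sigma_\phi=\bigcup_{k\in\bN}\big(k+e^{-2i\phi}[0,\infty[\,\big).
\]

\begin{prop}\label{spec}
If $\phi=\Im\theta\in\,]-\frac\pi2,\frac\pi2[$, then $\sigma(P_0(\theta))=\Sigma_\phi$.
\end{prop}

\begin{proof}
With $\zeta=e^{-\theta}\xi$ and $\zeta^2=\zeta\cdot\zeta$, one has
\[
\widehat P_0(\xi,\theta)=-\Delta_v+\frac14(v+2i\zeta)^2-\frac n2+\zeta^2 .
\]
So $\psi_\alpha(v+2i\zeta)$ is an eigenfunction with eigenvalue $|\alpha|+\zeta^2$. These functions span the polynomial multiples of $e^{-|v|^2/4-i\zeta\cdot v}$, which are dense in $L^2$. An eigenfunction with any other eigenvalue would be orthogonal to all of them for the bilinear form $\int fg\,dv$, which is impossible. The resolvent being compact, the spectrum of $\widehat P_0(\xi,\theta)$ is $\bN+\zeta^2$. The union of these sets over $\xi$ is $\Sigma_\phi$.

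Let $z\notin\Sigma_\phi$. Then $(\widehat P_0(\xi,\theta)-z)^{-1}$ exists and is continuous in $\xi$. It is uniformly bounded, since \eqref{fib} with $s=\frac n2$ gives
\[
\|(\widehat P_0(\xi,\theta)-z)f\|\ge\big(C^{-1}\w\xi^{\frac23}-|z+s|\big)\|f\| .
\]
The resulting bounded operator on $L^2(\bR^{2n})$ has its range in $\vD$, again by \eqref{fib}, and it inverts $P_0(\theta)-z$.

Conversely, let $\widehat P_0(\xi_0,\theta)\psi=z\psi$ with $\|\psi\|=1$, and take $g_j$ of norm one supported in $|\xi-\xi_0|\le1/j$. The image of $g_j(\xi)\psi(v)$ under $\widehat P_0(\xi,\theta)-z$ has norm $O(1/j)$ in $L^2(\bR^{2n})$. Hence $z\in\sigma(P_0(\theta))$.
\end{proof}

\begin{theorem}\label{mero}
Assume \eqref{ass} and let $\phi=\Im\theta\in\,]-a,a[$. Then $P(\theta)$ is closed on $\vD$, and $R(z,\theta)=(P(\theta)-z)^{-1}$ is meromorphic in $\bC\setminus\Sigma_\phi$, with principal parts of finite rank. In particular, for $0<\phi<a$ it continues meromorphically from $\{0<\arg z<\frac{3\pi}2\}$ to $\{-2\phi<\arg z\le0\}\setminus\Sigma_\phi$.
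\end{theorem}

\begin{proof}
Let $s\ge\frac n2$, $A=H_0+s$ and $R_0(z)=(P_0(\theta)-z)^{-1}$. Since $A$ and $D_x$ commute, H\"older's inequality gives
\[
\|\w{D_x}^{\frac16}A^{\frac34}f\|\le\|\w{D_x}^{\frac23}f\|^{\frac14}\|Af\|^{\frac34},
\]
so $\w{D_x}^{1/6}A^{3/4}R_0(-s)$ is bounded by Corollary \ref{dom}. By \eqref{ass},
\[
W_\theta\w{D_x}^{-\frac16}A^{-\frac34}=-\sum_{j=1}^n\Big((\partial_jV)(e^\theta x)\w{D_x}^{-\frac16}\Big)\otimes\Big(\partial_{v_j}A^{-\frac34}\Big)
\]
is a sum of tensor products of compact operators. Hence $W_\theta$ is $P_0(\theta)$-compact, $P(\theta)$ is closed on $\vD$, and $K(z)=W_\theta R_0(z)$ is a holomorphic family of compact operators on the connected open set $\bC\setminus\Sigma_\phi$. From $\|\na_vf\|^2\le\w{f,Af}\le s^{-1}\|Af\|^2$ we get $\|K(-s)\|=O(s^{-1/2})$, so $1+K(z)$ is invertible at some point. For such a family, the analytic Fredholm theorem \cite[Theorem XIII.13]{rs} states that $(1+K(z))^{-1}$ is meromorphic with principal parts of finite rank. It remains to write $R(z,\theta)=R_0(z)(1+K(z))^{-1}$.
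\end{proof}

This recovers \cite[Theorem 3.4]{w}. The poles in $\{-2\phi<\arg z\le0\}\setminus\Sigma_\phi$, for $0<\phi<a$, are the resonances of $P$ as defined there.

\section{Subellipticity under analytic distortion in dimension one}

Let $n=1$. Let $\chi:\bR\to[0,1]$ be smooth and nondecreasing, equal to $0$ near the origin and to $1$ for large arguments. The distortion used in \cite{w}, after Hunziker \cite{hu}, is $x\mapsto e^{\theta\chi(|x|)}x$. Its derivative is
\[
b(x)=e^{\theta\chi(|x|)}\big(1+\theta|x|\chi'(|x|)\big),
\]
and the distorted free operator is
\begin{equation}\label{dist}
\widetilde P_0(\theta)=H_0+\frac1b\,v\partial_x-\frac{b'}{2b^2}\,v .
\end{equation}
We assume that
\begin{equation}\label{pos}
\Re b(x)>0\qquad\text{for all }x\in\bR\text{ and }|\theta|\le\frac\pi4 .
\end{equation}
This holds if $r\chi'(r)\le\frac12$, since then $b\neq0$ and $|\arg b|\le\frac\pi4+\frac\pi6$. The proof of \cite[Theorem 4.1]{w} chooses $\chi$ so as to have the stronger property $|\arg b|\le\frac\pi3$. It obtains the following estimate for large $s$, from a parametrix with operator-valued symbol.

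\begin{theorem}\label{thdist}
Under \eqref{pos}, there is $C>0$ such that
\begin{equation}\label{subdist}
\|(H_0+s)f\|+\|v\partial_xf\|+\|\w{D_x}^{\frac23}f\|\le C\|(\widetilde P_0(\theta)+s)f\|
\end{equation}
for all $|\theta|\le\frac\pi4$, $s\ge\frac12$ and $f\in\vS(\bR^2)$.
\end{theorem}

\begin{proof}
Since $b$ is constant for large $|x|$, compactness provides $\delta>0$, independent of $x$ and $\theta$, such that $\Re b\ge\delta$, $\Re(1/b)\ge\delta$ and $|b|+|b'|\le\delta^{-1}$. The constants $C$ below depend only on $\delta$.

Let $\Lambda=|D_x|^{1/3}$. There is a constant $\kappa>0$ such that, for Schwartz functions $h$,
\[
\Lambda h(x)=\kappa\int\frac{h(x)-h(y)}{|x-y|^{4/3}}\,dy .
\]
The commutator $[\Lambda,b]$ therefore has the kernel $\kappa(b(x)-b(y))|x-y|^{-4/3}$. This kernel is dominated by $C\min(|x-y|^{-1/3},|x-y|^{-4/3})$, an integrable function of $x-y$. Hence $\|[\Lambda,b]\|\le C$.

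Put $A=H_0+s$, $u=(\widetilde P_0(\theta)+s)f$, $g=b^{-1/2}f$ and $w=b^{-1/2}u$, with the principal square root. Then $g\in\vS$, and \eqref{dist} becomes
\[
w=Ag+b^{-1}v\partial_xg .
\]
Recall that $A\ge\frac12$ and $A\ge-\partial_v^2+\frac14v^2$, and note that $A$ commutes with $b$ and $\Lambda$. Set
\[
h=A^{\frac12}g,\qquad X=\|\Lambda^2g\|,\qquad Y=\|v\partial_xg\|,\qquad Z=\|\Lambda h\|\ge\|\Lambda\partial_vg\| .
\]
We derive the analogues of \eqref{i1}, \eqref{i2} and \eqref{i3} in turn.

First, $v\partial_x$ is skew-symmetric and commutes with $\Lambda$. Thus
\[
\Re\w{g,bw}=\Re\w{h,bh}\ge\delta\|h\|^2,
\]
which gives $\|h\|\le C\|w\|$ because $\|g\|\le\sqrt2\,\|h\|$. In the same way,
\[
\Re\w{\Lambda^2g,bw}=\Re\w{\Lambda h,\Lambda(bh)}\ge\delta Z^2-CZ\|h\| .
\]
It follows that
\begin{equation}\label{j1}
Z^2\le C(X+Z)\|w\| .
\end{equation}

Next, integration by parts gives $\Re\w{v\partial_xg,Ag}=\Re\w{\partial_xg,\partial_vg}$. By Plancherel's theorem, this is at most $\|\Lambda^2g\|\,\|\Lambda\partial_vg\|\le XZ$ in absolute value. Taking the real part of $\w{v\partial_xg,w}$, we obtain
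\begin{equation}\label{j2}
\delta Y^2\le Y\|w\|+XZ .
\end{equation}

Lastly, let $\hat g(\xi,\cdot)$ be the Fourier transform of $g$ in $x$. Heisenberg's inequality \eqref{i3} reads $|\xi|\,\|\hat g\|^2\le2\|v\xi\hat g\|\,\|\partial_v\hat g\|$, with norms in $L^2(\bR_v)$. Multiplying by $|\xi|^{1/3}$ and integrating in $\xi$ gives $X^2\le2YZ$, and hence
\begin{equation}\label{j3}
X\le Y+Z .
\end{equation}

By \eqref{j2} and \eqref{j3}, $\delta Y^2\le Y(\|w\|+Z)+Z^2$, so that $X+Y\le C(\|w\|+Z)$. Now \eqref{j1} gives $Z^2\le C(\|w\|+Z)\|w\|$. Therefore $Z\le C\|w\|$, then $Y\le C\|w\|$, and then $\|Ag\|\le C\|w\|$ by the equation.

In terms of $f$, this says that $\|Af\|\le C\|u\|$. Since $\|vf\|\le C\|Af\|$ and
\[
v\partial_xf=b(u-Af)+\frac{b'}{2b}\,vf,
\]
we also have $\|v\partial_xf\|\le C\|u\|$. Estimate \eqref{sub} with $\theta=0$ bounds $\|\w{D_x}^{2/3}f\|$ by $C(\|Af\|+\|v\partial_xf\|)$, and \eqref{subdist} follows.
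\end{proof}

The dimension is used when we multiply the equation by the scalar $b$ to make the transport term skew-symmetric. For $n\ge2$ the Jacobian of the distortion is no longer scalar and this step is unavailable, in agreement with the counterexample of \cite[Proposition 4.2]{w}.

\end{document}
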